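\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Semistandard KR Dual Equivalence Graphs]{Semistandard Kirillov-Reshetikhin Dual Equivalence Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDonough, Pylyavskyy and Wang defined a graph on the standard elements of a tensor product of Kirillov-Reshetikhin crystals of type $A_{n-1}^{(1)}$ with exactly $n$ boxes. They showed that its components are the classes of charge modulo the $\gcd$ of the multiplicities of the factors. We remove the restriction on the number of boxes. For $n\ge5$ the same description holds on every $0$-weight space, and on every minuscule weight space, so it applies to every tensor product. For $n=3$ and $n=4$ it is false. We also compute the monodromy of these graphs, and we obtain the plethystic formula that these authors conjectured for the characters of the components.
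\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 3$, and let $U$ be a tensor product of irreducible $GL_n(\CC)$-modules of rectangular shapes. Rotating the factors of $U^{\otimes d}$ splits this module into $d$ eigenspaces. McDonough, Pylyavskyy and Wang \cite{MPW} proposed to read this splitting off a graph. To a sequence $R$ of rectangles they attach the Kirillov-Reshetikhin dual equivalence graph (KR DEG) $\cT(R)$, which lives on the $0$-weight space of the tensor product $B^R$ of the corresponding KR crystals. Let $d_R$ be the $\gcd$ of the multiplicities of the rectangles in $R$. Their main theorem \cite[Theorem 4.1]{MPW} says that $\cT(R)$ has $d_R$ components, distinguished by charge modulo $d_R$.

The classical model for this construction is Assaf's description of dual equivalence on standard tableaux by crystal operators \cite{Assaf}. When all rectangles are rows, the components had been found by Chmutov, Lewis and Pylyavskyy \cite[Theorem 8.6]{CLP}, who also computed a monodromy group \cite[Section 7]{CLP}. In all of this work the vertices are standard fillings, so the number $N$ of boxes must equal $n$. However, $B^R$ has a $0$-weight space whenever $n$ divides $N$, and the splitting of $U^{\otimes d}$ makes sense for every $N$.

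Here we consider a graph $\cT(R,\mu)$ on the elements of $B^R$ of an arbitrary weight $\mu$. Two of them are adjacent if some power of promotion makes them dual equivalent. For $\mu=(1^n)$ this graph has the same components as $\cT(R)$. Our main result, Theorem \ref{t:main}, states that for $n\ge5$, for every $R$, and for every $\mu$ whose entries differ by at most one, the components of $\cT(R,\mu)$ are the $d_R$ classes of charge modulo $d_R$. The proof also covers $N\le n$ for all $n\ge3$, so it gives a new proof of the theorem of \cite{MPW}. Theorem \ref{t:monodromy} refines the result by computing the monodromy group.

Several things change once $N>n$. The statement fails for $n=3$ and for $n=4$. On $0$-weight spaces, moves on three consecutive letters, which are the edges of $\cT(R)$, are insufficient for every $n$, while moves on four letters suffice. For every $n$ the statement also fails if the entries of $\mu$ may differ by two.

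The combing procedure of \cite{MPW} is specific to standard fillings. We instead prove a connectivity theorem for weight spaces of arbitrary graded regular crystals (Theorem \ref{t:abstract}). It compares adjacent level sets of the grading, in the spirit of the Morse theory of Bestvina and Brady \cite{BB}. Its key input is a statement about ordinary tableaux, Proposition \ref{p:classical}, which is where the bound $n\ge5$ arises. To apply it we need the components of a covering of $B^R$, which we find using solitons of the box-ball system \cite{TS}. For columns, components of affinized crystals were studied by Greenstein and Lamprou \cite{GL} and by Naito and Sagaki \cite{NS}.

Finally, \cite[Conjecture 5.2]{MPW} predicts that the characters of the components are plethysms with cyclic characters. Special cases are attributed there to \cite{LLT,Iijima}. We prove this formula for all the graphs in Theorem \ref{t:main}. Once the components are known, this step only combines the known character of a fusion product with an argument of Fontaine and Kamnitzer \cite{FK}, also used in \cite{Westbury,AE}.

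Section \ref{s:background} collects the results we quote. Section \ref{s:graphs} defines the graphs and proves the statement about ordinary tableaux. Section \ref{s:components} determines the components and the monodromy, and gives the counterexamples. Section \ref{s:characters} treats characters.

\section{Background}\label{s:background}

\subsection{Tableaux and Classical Crystals}
Partitions are padded with zeros, and $\eta_{\le r}=\eta_1+\dots+\eta_r$. We write $\kappa\prec\eta$ if $\kappa$ has one part fewer than $\eta$ and $\eta_{i+1}\le\kappa_i\le\eta_i$ for all $i$. A vector of nonnegative integers is \emph{balanced} if any two of its entries differ by at most one.

For $\lambda=(\lambda_1,\dots,\lambda_n)$, let $B_\lambda$ be the crystal of semistandard tableaux of shape $\lambda$ on $[n]$, with operators $e_i,f_i$ of colors $1,\dots,n-1$; see \cite{BS}. Every balanced vector of length $n$ and sum $|\lambda|$ is a weight of $B_\lambda$, since its decreasing rearrangement is dominated by $\lambda$. Let $\tau_i$ be the involution reversing each $i$-string. The $\tau_i$ define an action of $S_n$ on $B_\lambda$.

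For $T\in B_\lambda$, let $\nu(T)$, $\rho(T)$ and $\kappa(T)$ be the shapes of the rectifications of the restrictions of $T$ to $[1,n-1]$, $[2,n]$ and $[2,n-1]$. They have $n-1$, $n-1$ and $n-2$ parts.

\begin{lemma}\label{l:branch}
The fibers of $\nu$ are the components of $B_\lambda$ under the colors $1,\dots,n-2$, and the fibers of $\rho$ are its components under the colors $2,\dots,n-1$. A fiber of either kind over $\eta$ is a copy of $B_\eta$. Under the colors $2,\dots,n-2$ it splits into one copy of $B_\kappa$ for each $\kappa\prec\eta$. Moreover, the three shapes attached to any $T$ satisfy
\begin{equation}\label{e:local}
\nu_i+\rho_i=\min(\lambda_i,\kappa_{i-1})+\max(\lambda_{i+1},\kappa_i)\qquad(1\le i\le n-1),
\end{equation}
where $\kappa_0=\infty$ and $\kappa_{n-1}=0$.
\end{lemma}

\begin{proof}
The statements about components are the multiplicity-free branching rule. Sliding the $1$'s out of $T$ amounts to applying the Bender-Knuth involutions $t_1,\dots,t_{n-1}$ in turn \cite{Gansner}. Just before the last one, the three longest rows of the Gelfand-Tsetlin pattern are $\lambda,\nu,\kappa$. Afterwards they are $\lambda,\rho,\kappa$. Equation \eqref{e:local} is the formula for $t_{n-1}$ on patterns \cite{KB}.
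\end{proof}

\subsection{KR Crystals and Charge}
Throughout, $n\ge3$ and $R=(R_1,\dots,R_k)$ is a nonempty sequence of rectangles $R_i=(s_i^{r_i})$ with $1\le r_i<n$, having $N$ boxes in total. The crystal $B^R$ consists of the elements $T=T_1\otimes\dots\otimes T_k$ with $T_i\in B_{R_i}$. As in \cite{MPW}, the classical operators act on the concatenated row reading word, in which a letter $i+1$ is matched with a later letter $i$.

Promotion $\pr$ acts on each factor and sends the weight $(w_1,\dots,w_n)$ to $(w_n,w_1,\dots,w_{n-1})$. The operators $e_0,f_0$ are defined so that
\[
\pr\circ\, e_i=e_{i+1}\circ\pr,\qquad \pr\circ f_i=f_{i+1}\circ\pr\qquad (i\in\ZZ/n\ZZ).
\]
With these operators $B^R$ is connected. We refer to \cite{Shimozono,AK} and \cite[Section 2.2]{MPW} for this and the following facts.

For $k=2$, let $H(T_1\otimes T_2)$ be the number of boxes below row $\max(r_1,r_2)$ in the insertion tableau of the reading word. Classical operators preserve $H$. If $R_1=R_2$, then
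\begin{equation}\label{e:H}
H(e_0(T_1\otimes T_2))=H(T_1\otimes T_2)+\begin{cases}\hphantom{-}1&\text{if $e_0$ acts on $T_1$,}\\-1&\text{if $e_0$ acts on $T_2$.}\end{cases}
\end{equation}
The combinatorial $R$-matrix $\sigma_i$ is the crystal isomorphism that exchanges $R_i$ and $R_{i+1}$. It is the identity when $R_i=R_{i+1}$. Put $H_i(T)=H(T_i\otimes T_{i+1})$ and
\[
\charge(T)=\sum_{i<j}H_{j-1}(\sigma_{j-2}\cdots\sigma_i T).
\]
Charge is invariant under the classical operators and under the $\sigma_i$. We therefore assume from now on that equal rectangles are adjacent in $R$. The set of positions occupied by one shape is a \emph{block}, and $d_R$ is the $\gcd$ of the sizes of the blocks.

\subsection{Fusion Products}
Let $V_\lambda$ be the irreducible $GL_n(\CC)$-module of highest weight $\lambda$. Given distinct $u_1,\dots,u_k\in\CC$, let $X\otimes t^h\in\mathfrak{sl}_n[t]$ act on $V_{R_1}\otimes\dots\otimes V_{R_k}$ by $\sum_i u_i^hX^{(i)}$, where $X^{(i)}$ acts on the $i$th factor. This module is generated by the product $v$ of the highest weight vectors \cite{FL}. Let $\mathcal F_h$ be the space obtained by applying to $v$ the elements of $t$-degree at most $h$ in the enveloping algebra.

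\begin{thm}[\cite{ArK,DFK,KSS}]\label{t:fusion}
For any distinct $u_1,\dots,u_k$, the $GL_n(\CC)$-character of $\mathcal F_h/\mathcal F_{h-1}$ is the sum of $x^{\wt(T)}$ over all $T\in B^R$ with $\charge(T)=h$.
\end{thm}

Indeed, the graded multiplicities are given by a fermionic formula \cite{ArK,DFK}, which equals the generating function of charge \cite{KSS}. See also \cite{Naoi}. Both gradings are normalized to vanish on the component of $v$.

\section{Semistandard KR dual equivalence graphs}\label{s:graphs}

\begin{defn}
For $j\in\ZZ/n\ZZ$, a \emph{$j$-sheet} is a connected component of $B^R$ after the arrows of color $j$ are erased. The graph $\cT(R,\mu)$ has as vertices the elements of $B^R$ of weight $\mu$. Two vertices are joined by an edge of \emph{type} $j$ if they lie in the same $j$-sheet.
\end{defn}

The $0$-sheets are the dual equivalence classes, and $\pr^j$ carries them to the $j$-sheets. So each $j$-sheet becomes a crystal $B_\lambda$ when $j$ is subtracted from all colors and all indices of weights.

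\begin{prop}\label{p:compare}
If $N=n$, then $\cT(R,(1^n))$ and the KR DEG $\cT(R)$ have the same connected components.
\end{prop}

\begin{proof}
By \cite[Theorem 3.5]{MPW}, the edges of $\cT(R)$ are given by the operators $e_ie_{i+1}f_if_{i+1}$ for $i\in\ZZ/n\ZZ$. Each of these stays inside a sheet, since $n\ge3$. Conversely, such operators connect the standard tableaux in any $B_\lambda$ \cite{Assaf}.
\end{proof}

The next proposition shows that, for certain weights, an edge can be broken into moves that use one color fewer.

\begin{prop}\label{p:classical}
Let $|\lambda|=N$, and suppose that $\mu\in\ZZ_{\ge0}^n$ has sum $N$ and is
\begin{enumerate}
\item[(i)] $(q,\dots,q)$, or
\item[(ii)] $(q+1,q,\dots,q,q-1)$ or its reverse, or
\item[(iii)] balanced, with $\mu_1\ne\mu_n$.
\end{enumerate}
If $n\ge5$, then any two tableaux of weight $\mu$ in $B_\lambda$ are joined by a sequence of tableaux of weight $\mu$ in which consecutive terms have the same $\nu$ or the same $\rho$. In cases \textup{(ii)} and \textup{(iii)} this also holds whenever $N\le n$.
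\end{prop}

\begin{proof}
If $N\le n$ in case (ii) or (iii), then $\mu_1=0$ or $\mu_n=0$. Hence $\rho$ or $\nu$ is constant on the tableaux of weight $\mu$, and we are done. So let $n\ge5$.

Put $M=\mu_1$, $m=\mu_n$ and $S=N-M-m$. Form a bipartite graph $\Gamma$ in which each $T$ of weight $\mu$ gives an edge with left vertex $\nu(T)$, right vertex $\rho(T)$ and label $\kappa(T)$. We must show that $\Gamma$ is connected. Left vertices have size $S+M$ and right vertices have size $S+m$. Since $(\mu_2,\dots,\mu_{n-1})$ is balanced, Lemma \ref{l:branch} shows that the labels at a vertex $\eta$ are exactly the $\kappa\prec\eta$ of size $S$. The other end of each edge is given by \eqref{e:local}.

We use only these properties. They are unchanged if we exchange left with right and $M$ with $m$. After making this exchange if necessary, we have
\begin{equation}\label{e:small}
|S-M-(n-3)m|\le n-4.
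\end{equation}
Indeed, the quantity $S-M-(n-3)m$ is $0$ in case (i). In case (ii) it is $n-4$ when $M=q+1$. In case (iii), let the entries be $q$ and $q+1$, and write $S=(n-2)q+c$. If $c\le n-3$, we take $M=q+1$ and get $c-1$. If $c=n-2$, we take $M=q$ and get $1$.

\smallskip
\emph{Step 1: the largest neighbor of a right vertex.}
Summing \eqref{e:local} gives
\begin{equation}\label{e:sum}
\nu_{\le r}+\rho_{\le r}=\max(\lambda_{\le r+1}+\kappa_{\le r-1},\ \lambda_{\le r}+\kappa_{\le r})\qquad(1\le r\le n-2).
\end{equation}
Every label at a right vertex $\rho$ satisfies $\kappa_{\le r}\le\min(\rho_{\le r},\rho_{\le r+1}-m)$ for $0\le r\le n-2$. In particular $\rho_1\ge m\ge\rho_{n-1}$. Choose $p$ with $\rho_p\ge m\ge\rho_{p+1}$. The label
\[
(\rho_1,\dots,\rho_{p-1},\ \rho_p+\rho_{p+1}-m,\ \rho_{p+2},\dots,\rho_{n-1})
\]
attains all these bounds. By \eqref{e:sum}, the corresponding neighbor $\hat\rho$ dominates every neighbor of $\rho$, and
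\[
\hat\rho_{\le r}=\begin{cases}\lambda_{\le r}&r<p,\\
\max(\lambda_{\le p+1}-\rho_p,\ \lambda_{\le p}+\rho_{p+1}-m)&r=p,\\
\lambda_{\le r+1}-m&r>p.\end{cases}
\]
Set $a_r=\max(m,\lambda_{r+1})$, $b_r=\min(m,\lambda_{r+1})$ and $\delta_r(\rho)=\min(\rho_r-a_r,\ b_r-\rho_{r+1})$. We have $\lambda_{r+1}\ge\rho_{r+1}\ge m$ for $r<p$, and $\lambda_{r+1}\le\rho_r\le m$ for $r>p$. So $\delta_r(\rho)\le0$ for $r\ne p$, while $\delta_p(\rho)\ge0$. The three cases therefore combine into
\begin{equation}\label{e:hat}
\hat\rho_{\le r}=\lambda_{\le r+1}-a_r-\max(0,\delta_r(\rho))\qquad(1\le r\le n-2).
\end{equation}

\smallskip
\emph{Step 2: a maximal left vertex.}
Let $\nu$ be maximal in dominance order among the left vertices of a component of $\Gamma$. Then $\nu=\hat\rho$ for every neighbor $\rho$ of $\nu$. It suffices to show that $\nu_{\le r}=\lambda_{\le r+1}-a_r$ for all $r\le n-2$, since then all components share a vertex.

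Suppose not. By \eqref{e:hat} there are $p$ and $\delta\ge1$ such that $\delta_p(\rho)=\delta$ for \emph{every} neighbor $\rho$ of $\nu$. Write $a=a_p$ and $b=b_p$, so that $a+b=m+\lambda_{p+1}$. Every neighbor satisfies
\begin{equation}\label{e:gap}
\lambda_p\ge\rho_p\ge a+\delta,\qquad \lambda_{p+2}\le\rho_{p+1}\le b-\delta,
\end{equation}
and Step 1 gives
\[
\nu=(\lambda_1,\dots,\lambda_{p-1},\ \lambda_p+\lambda_{p+1}-a-\delta,\ \lambda_{p+1}+\lambda_{p+2}-b+\delta,\ \lambda_{p+3},\dots,\lambda_n).
\]
Note that $\nu_p<\lambda_p$ and $\nu_{p+1}>\lambda_{p+2}$.

Assume $p\ge2$. Define $\kappa'\prec\nu$ by $\kappa'_{p-1}=\lambda_p-1$, $\kappa'_p=\lambda_{p+1}$, and $\kappa'_i=\nu_i$ otherwise. Suppose a label $\kappa$ at $\nu$ satisfied $\kappa\le\kappa'$ entrywise. Then \eqref{e:local} would give a neighbor with $\rho_p\le\lambda_p-1+\lambda_{p+1}-\nu_p=a+\delta-1$, contradicting \eqref{e:gap}. The sizes of the $\kappa\prec\nu$ with $\kappa\le\kappa'$ fill the integer interval from $|\nu|-\nu_1$ to $|\kappa'|$. Also $|\nu|-\nu_1\le S$, because $\nu$ is a vertex. Hence $|\kappa'|<S$, which reads
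\begin{equation}\label{e:one}
M+a+\delta\le\lambda_{p-1}+\nu_{n-1}\qquad(\text{if }p\ge2).
\end{equation}

Assume $p\le n-3$. Define $\kappa''\prec\nu$ by $\kappa''_p=\lambda_{p+1}$, $\kappa''_{p+1}=\lambda_{p+2}+1$, and $\kappa''_i=\nu_{i+1}$ otherwise. A label $\kappa\ge\kappa''$ would give $\rho_{p+1}\ge\lambda_{p+1}+\lambda_{p+2}+1-\nu_{p+1}=b-\delta+1$, again contradicting \eqref{e:gap}. In the same way we get $|\kappa''|>S$, which reads
\begin{equation}\label{e:two}
\nu_1+\lambda_{p+3}\le M+b-\delta\qquad(\text{if }p\le n-3).
\end{equation}

\smallskip
\emph{Step 3: the contradiction.}
If $2\le p\le n-3$, then $\nu_1=\lambda_1$ and $\nu_{n-1}=\lambda_n$. Thus
\[
M+a+\delta\le\lambda_{p-1}+\lambda_n\le\lambda_1+\lambda_{p+3}\le M+b-\delta,
\]
which is impossible because $a\ge b$.

If $p=1$, then \eqref{e:two} says $\lambda_1+\lambda_4\le M+m$. By \eqref{e:gap} we have $\lambda_2<\lambda_1$ and $\lambda_3\le m-1$. So $\lambda_2+\lambda_5\le M+m-1$, and the other $n-4$ parts of $\lambda$ are at most $m-1$. Therefore
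\[
S=|\lambda|-M-m\le M+(n-3)m-(n-3),
\]
contrary to \eqref{e:small}.

If $p=n-2$, then \eqref{e:one} says $\lambda_{n-3}+\lambda_n\ge M+m$. By \eqref{e:gap} we have $\lambda_{n-1}>\lambda_n$ and $\lambda_{n-2}\ge m+1$. So $\lambda_{n-4}+\lambda_{n-1}\ge M+m+1$, and the other $n-4$ parts are at least $m+1$. Therefore $S\ge M+(n-3)m+(n-3)$, again contrary to \eqref{e:small}.
\end{proof}

For $p\le n$, say that two vertices of $\cT(R,\mu)$ differ by a \emph{$p$-letter move} if they are connected in $B^R$ using only $p-1$ cyclically consecutive colors. The edges of $\cT(R,\mu)$ are the $n$-letter moves, and the edges of $\cT(R)$ are $3$-letter moves.

\begin{cor}\label{c:four}
If $n\ge4$, the components of $\cT(R,(q^n))$ are the classes generated by $4$-letter moves.
\end{cor}

\begin{proof}
For $p\ge5$, apply Proposition \ref{p:classical}(i) to an alphabet of $p$ letters. It writes a $p$-letter move as a sequence of $(p-1)$-letter moves.
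\end{proof}

\section{Connected components of semistandard KR DEGs}\label{s:components}

This section proves the following extension of \cite[Theorem 4.1]{MPW}. By Proposition \ref{p:compare}, that theorem is the case $N=n$.

\begin{thm}\label{t:main}
Suppose that $n\ge5$ or $N\le n$, and let $\mu$ be any balanced weight of sum $N$. Then $\cT(R,\mu)$ has exactly $d_R$ connected components. Two vertices lie in the same component if and only if their charges are congruent modulo $d_R$.
\end{thm}

\begin{example}
Let $n=5$, let $R$ consist of ten single boxes, and let $\mu=(2^5)$. The vertices are the $113400$ rearrangements of $1122334455$, and charge is the major index. Two words are related by $4$-letter moves exactly when their major indices agree modulo $10$.
\end{example}

The proof gives more. Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\ZZ^k$, and put $|z|=\sum z_i$. The \emph{winding vector} of a walk in $B^R$ is the sum of $\epsilon_i$ for each step $e_0$ acting on the $i$th factor, and of $-\epsilon_i$ for each step $f_0$ acting on the $i$th factor.

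Let $c_a(T)\in\ZZ^k$ list the numbers of letters $a$ in the factors of $T$. Checking one step at a time, we see that a walk from $T$ to $T'$ inside a $j$-sheet, where $0\le j<n$, has winding vector
\begin{equation}\label{e:wind}
\sum_{a=1}^j\big(c_a(T)-c_a(T')\big).
\end{equation}
So each directed edge of $\cT(R,\mu)$ has a winding vector $z$, and $|z|=0$. The \emph{monodromy group} at a vertex is the group of winding vectors of closed walks in $\cT(R,\mu)$ based there. Let $L_R\subset\ZZ^k$ be the lattice of vectors that are constant on each block.

\begin{thm}\label{t:monodromy}
Under the hypotheses of Theorem \ref{t:main}, the monodromy group at every vertex is $\{z\in L_R:|z|=0\}$.
\end{thm}

Both theorems will follow from three statements.
\begin{enumerate}
\item Along a walk with winding vector $z$, charge changes by $|z|$ modulo $d_R$ (Lemma \ref{l:charge}).
\item The winding vectors of closed walks in $B^R$ are the elements of $L_R$ (Proposition \ref{p:loops}).
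\item A walk in $B^R$ between two vertices of $\cT(R,\mu)$ with $|z|=0$ can be replaced by a walk in $\cT(R,\mu)$ with the same winding vector (Corollary \ref{c:lift}).
\end{enumerate}

\subsection{The lower bound}
The first statement is a form of \cite[Lemmas 4.5 and 4.6]{MPW}. For a block $A=\{\alpha+1,\dots,\alpha+m\}$, put $\charge_A=\sum_{a=1}^{m-1}aH_{\alpha+a}$.

\begin{lemma}\label{l:charge}
Along a walk in $B^R$ with winding vector $z$:
\begin{enumerate}
\item[(a)] $H_i$ changes by $z_i-z_{i+1}$ if $R_i=R_{i+1}$;
\item[(b)] $\charge_A$ changes by $\sum_{i\in A}z_i$ modulo $|A|$;
\item[(c)] $\charge$ changes by $|z|$ modulo $d_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{e:H}, and (b) follows by summing. Now fix $j$ in the definition of charge. The term indexed by $(i,j)$ depends only on the block of $i$, because $\sigma_i$ is the identity inside a block. So each block preceding that of $j$ contributes a multiple of its size. If $j=\alpha+a+1$ lies in $A$, then $A$ contributes $aH_{\alpha+a}$. Hence $\charge\equiv\sum_A\charge_A\pmod{d_R}$, which gives (c).
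\end{proof}

\begin{prop}\label{p:loops}
The winding vectors of the closed walks at any element of $B^R$ form the lattice $L_R$.
\end{prop}

\begin{proof}
Since $B^R$ is connected, these vectors form a lattice $L$ that does not depend on the base point. Lemma \ref{l:charge}(a) gives $L\subset L_R$.

For the converse, let $T^\circ$ be the tensor product of the highest weight tableaux. Let $F(T)\in\ZZ^k/L$ be the winding vector of any walk from $T^\circ$ to $T$. Then $F$ is constant on $0$-sheets. We claim that
\begin{equation}\label{e:prF}
F(\pr T)-F(T)+c_n(T)\quad\text{is independent of }T.
\end{equation}
If $e_{n-1}$ acts on the $i$th factor of $T$, then $F(\pr T)$ gains $\epsilon_i$ and $c_n(T)$ loses $\epsilon_i$. If $e_0$ does, then $F(T)$ gains $\epsilon_i$ and $c_n(T)$ gains $\epsilon_i$. The other colors change none of the three terms. This proves \eqref{e:prF}.

Fix a height $r$ occurring in $R$. Let $J=\{i:r_i=r\}$ and $\bs=\sum_{i\in J}s_i\epsilon_i$. For $x\in\ZZ^k$ with $0\le x\le\bs$, obtain $T(x)$ from $T^\circ$ by changing the last $x_i$ letters $r$ of the $i$th factor to $r+1$, for each $i\in J$. Put $G(x)=F(T(x))$. We have
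\begin{equation}\label{e:rotate}
\pr\big(\tau_{n-1}\cdots\tau_{r+1}T(x)\big)=\tau_1\cdots\tau_{r-1}T(\bs-x).
\end{equation}
To see this, note that each $\tau_a$ here is applied to an element all of whose factors are killed by $e_a$. For a factor in $J$, the letter $a+1$ is absent on the left side, and the letter $a$ is in every column on the right side. Any other factor has identical columns and $\wt_a\ge\wt_{a+1}$. So the $\tau_a$ act factor by factor. Corresponding factors on the two sides then have the same weight. This weight is a permutation of the weight of a factor of $T(x)$, so it has multiplicity one. This proves \eqref{e:rotate}.

The vector $c_n$ of $\tau_{n-1}\cdots\tau_{r+1}T(x)$ is $x+c_{r+1}(T^\circ)$. By \eqref{e:prF} and \eqref{e:rotate}, the quantity $G(\bs-x)-G(x)+x$ is independent of $x$. It vanishes at $x=0$, since $T(\bs)=\tau_rT^\circ$. Thus
\begin{equation}\label{e:flip}
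G(\bs-x)=G(x)-x.
\end{equation}
Only the factors in $J$ matter for the $r$-string of $T(x)$, and they contribute the word $\prod_{i\in J}r^{s_i-x_i}(r+1)^{x_i}$. Let $x'_i$ be the number of matched letters $r$ that the $i$th factor contributes to this word. The bottom of the string is $T(\bs-x')$, so \eqref{e:flip} gives
\begin{equation}\label{e:step}
G(x')=G(x)+x'.
\end{equation}

The map $x\mapsto x'$ is a box-ball evolution, and we apply it to a single soliton. Fix $l\ge1$. List the elements of $J$ in increasing order, repeating $i$ exactly $\min(s_i,l)$ times. Cut the list into consecutive pieces of length $l$, the last one possibly shorter. Let $x^1,\dots,x^p$ be the multiplicity vectors of the pieces, and let $x^{p+1}=0$. We claim that $(x^a)'=x^{a+1}$.

Write $x=x^a$, and let $i$ be the last index in the $a$th piece. A factor strictly between the first and last indices of the piece contributes no letter $r$. If $a=p$, then either the piece involves only $i$, or $x_i=s_i$. In both cases nothing is matched. If $a<p$, there are $l-x_i$ letters $r+1$ before the $i$th factor. They match $\min(s_i,l)-x_i=x^{a+1}_i$ letters of that factor. The remaining $l-x_i^{a+1}$ letters $r+1$ match the earliest letters of the later factors, as far as these last. This produces the rest of $x^{a+1}$ and proves the claim.

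The word of $T(\bs-x^1)$ is weakly increasing, so this element lies on the $r$-string of $T^\circ$. Hence $G(x^1)=x^1$ by \eqref{e:flip}. Iterating \eqref{e:step} gives $0=G(x^{p+1})=x^1+\dots+x^p$ in $\ZZ^k/L$. In other words,
\[
v_l=\sum_{i\in J}\min(s_i,l)\,\epsilon_i\in L.
\]
With $v_0=0$, the vector $2v_l-v_{l-1}-v_{l+1}$ is the indicator vector of the block of shape $(l^r)$. These vectors span $L_R$.
\end{proof}

\begin{cor}\label{c:lower}
For balanced $\mu$ of sum $N$, charge modulo $d_R$ is constant on the components of $\cT(R,\mu)$ and takes every value.
\end{cor}

\begin{proof}
Edges have $|z|=0$, so constancy follows from Lemma \ref{l:charge}(c). By Proposition \ref{p:loops}, some closed walk in $B^R$ has $|z|=d_R$. Each step changes $|z|$ by at most one, so charge takes every residue along this walk. Finally, every $0$-sheet contains an element of weight $\mu$.
\end{proof}

\subsection{The upper bound}
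The remaining argument uses only the local structure of $B^R$.

\begin{defn}
A \emph{graded regular crystal} is a set $C$ with mutually inverse partial maps $e_i,f_i$ for $i\in\ZZ/n\ZZ$, a weight $\wt:C\to\ZZ_{\ge0}^n$ and a degree $\deg:C\to\ZZ$, subject to two conditions.
\begin{enumerate}
\item Each $j$-sheet is isomorphic to some $B_\lambda$ with $|\lambda|=N$, after $j$ is subtracted from all colors and all indices of weights.
\item The map $e_0$ raises the degree by one, and the other $e_i$ preserve it.
\end{enumerate}
Let $\sim$ be the equivalence relation on $C$ generated by the pairs that have the same weight and lie in a common sheet.
\end{defn}

\begin{thm}\label{t:abstract}
Let $C$ be a connected graded regular crystal, and suppose that $n\ge5$ or $N\le n$. If $b,b'\in C$ have the same balanced weight and the same degree, then $b\sim b'$.
\end{thm}

Write $K_j(b)$ for the $j$-sheet containing $b$. For $0\le j<n$, the function
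\begin{equation}\label{e:height}
\deg+\wt_1+\dots+\wt_j
\end{equation}
increases by one under $e_j$ and is preserved by the other $e_i$. In particular, equivalent elements have the same degree.

Two colors $i\ne j$ cut the letters into the cyclic intervals $(j,i]$ and $(i,j]$. The component of $b$ under the remaining colors is a product of two classical crystals, one for each interval. Hence $K_i(b)\cap K_j(b)$ contains an element of any prescribed weight that is balanced on each interval and has the same two sums as $\wt(b)$. We call this \emph{rebalancing}.

Call a $(j-1)$-sheet and a $j$-sheet \emph{close} if they share an element $b$ with $|\wt_j(b)-N/n|\le1$.

\begin{lemma}\label{l:close}
In a connected graded regular crystal, any two sheets are joined by a sequence of sheets in which consecutive terms are close.
\end{lemma}

\begin{proof}
Every arrow lies in a sheet, so it suffices to join $K_{j-1}(b)$ to $K_j(b)$ for all $b$ and $j$. We use induction on $D=|\wt_j(b)-N/n|\in\frac1n\ZZ_{\ge0}$, and may assume $D>1$. Rebalancing gives $b'\in K_{j-1}(b)\cap K_j(b)$ whose weight is balanced away from position $j$. These $n-1$ entries differ from their mean by at most $\frac{n-2}{n-1}$, and their mean differs from $N/n$ by $\frac{D}{n-1}$. So $|\wt_i(b')-N/n|<D$ for all $i\ne j$. The induction hypothesis now applies to each consecutive pair in $K_j(b'),K_{j+1}(b'),\dots,K_{j+n-1}(b')$.
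\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abstract} when $n\nmid N$]
Any two colors act within the sheets of some third color. So the string reversals $\tau_i$ satisfy the Coxeter relations, and they define an action of the affine symmetric group $W$ on $C$.

We first show that $\tau_i$ preserves $\sim$ on elements of balanced weight. Let $b,b'$ have the same balanced weight $\mu$ and lie in one $j$-sheet. If $j\ne i$, then $\tau_ib$ and $\tau_ib'$ lie in that sheet too. If $j=i$ and $\mu_i=\mu_{i+1}$, then $\tau_i$ fixes $b$ and $b'$. If $j=i$ and $\mu_i\ne\mu_{i+1}$, then Proposition \ref{p:classical}(iii) applies to the sheet. It joins $b$ to $b'$ through elements of weight $\mu$ using only $(i\pm1)$-sheets, which reduces us to the first case.

Thus $W$ acts on the set of $\sim$-classes of balanced weight. Any two balanced weights are permutations of each other, so all such classes that meet a given sheet lie in one orbit. Since $n\nmid N$, the inequality $|\wt_j-N/n|\le1$ forces $\wt_j$ to be $\lfloor N/n\rfloor$ or $\lceil N/n\rceil$. Rebalancing then shows that close sheets share an element of balanced weight. By Lemma \ref{l:close}, there is only one orbit.

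Now let $b,b'$ be as in the theorem, with weight $\mu$, and choose $w\in W$ with $wb\sim b'$. Then $w$ fixes the pair $(\mu,\deg b)$, and it remains to show that $wb=b$. Write $W=S_n\ltimes Q$, where $Q=\{\beta\in\ZZ^n:\sum\beta_i=0\}$. The action on pairs (weight, degree) is the usual level zero action: $S_n$ permutes the weight, and $\beta$ subtracts $\langle\beta,\mu\rangle$ from the degree.

The vector $\mu$ takes exactly two values. So $\langle\beta,\mu\rangle=0$ means that $\beta$ sums to zero on each of the two level sets of $\mu$. The stabilizer of the pair is therefore the product of the affine symmetric groups of these two sets, and it is generated by reflections $u\tau_iu^{-1}$. For such a reflection, $\tau_i$ fixes the weight of $u^{-1}b$, and hence fixes $u^{-1}b$ itself. So the whole stabilizer fixes $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:abstract} when $N=qn$]
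The only balanced weight is $\mu=(q^n)$. The elements of weight $\mu$ in a sheet $K$ lie in a single class $[K]$. Let $\deg K$ be their degree. By \eqref{e:height},
\begin{equation}\label{e:diff}
\deg K_i(b)-\deg K_j(b)=\sum_{a\in(j,i]}(\wt_a(b)-q).
\end{equation}
Call $K'$ a \emph{successor} of $K$ if the two sheets meet and $\deg K'=\deg K+1$. We claim that
\begin{equation}\label{e:claim}
\text{if $K',P'$ are successors of $K,P$ respectively, then}\quad [K]=[P]\iff[K']=[P'].
\end{equation}
We prove the forward implication. The converse is the same argument with $e$ and $f$ exchanged, using the reversed weight in Proposition \ref{p:classical}(ii).

First suppose that $K=P$ is a $j$-sheet. Obtain $\gamma$ from $\mu$ by raising entry $j+1$ and lowering entry $j$ by one. For every $c\in K$ of weight $\gamma$, the element $e_jc$ is defined and has weight $\mu$. By Proposition \ref{p:classical}(ii), any two such elements $c$ are joined through others using only $(j\pm1)$-sheets. These sheets are closed under $e_j$, so all the elements $e_jc$ lie in one class. By \eqref{e:diff} and rebalancing, any successor $K'$ shares with $K$ an element $c$ of weight $\gamma$. Since $K'$ is not a $j$-sheet, it contains $e_jc$. So all successors of $K$ have the same class. We also see that a sheet with a successor has more than one element.

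Next suppose that $K$ and $P$ have more than one element each, and share an element $b$ of weight $\mu$. This element is the midpoint of each of its strings. So $K$ contains an arrow from $b$ to some $e_ib$, and $P$ contains an arrow from $b$ to some $e_{i'}b$. Then $K_i(e_ib)$ is a successor of $K$, and $K_{i'}(e_{i'}b)$ is a successor of $P$. Both are successors of $K_l(b)$ for any $l\notin\{i,i'\}$. By the previous paragraph, the successors of $K$ and of $P$ all have the same class.

In general, suppose $K$ and $P$ have successors and $[K]=[P]$. Then they are linked by a sequence of sheets with more than one element, in which consecutive terms share an element of weight $\mu$. This proves \eqref{e:claim}.

Form a graph on the classes of weight $\mu$ by joining $[K]$ to $[K']$ whenever $K'$ is a successor of $K$. Consider two close sheets. By \eqref{e:diff}, either one is a successor of the other, or they have the same degree. In the latter case rebalancing shows that they have the same class. So the graph is connected, by Lemma \ref{l:close}. By \eqref{e:claim}, each class has at most one neighbor of higher degree and at most one of lower degree. The graph is therefore a path along which the degree is strictly monotone, and there is at most one class in each degree.
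\end{proof}

\begin{cor}\label{c:lift}
Assume the hypotheses of Theorem \ref{t:main}. Suppose that vertices $T,T'$ of $\cT(R,\mu)$ are joined by a walk in $B^R$ whose winding vector $z$ satisfies $|z|=0$. Then they are joined by a walk in $\cT(R,\mu)$ with winding vector $z$.
\end{cor}

\begin{proof}
Let the crystal operators act on $B^R\times\ZZ^k$ by adding the winding vector of each step to the second coordinate, and put $\deg(T,y)=|y|$. By \eqref{e:wind}, each sheet projects isomorphically onto a sheet of $B^R$. So we have a graded regular crystal. The elements $(T,0)$ and $(T',z)$ lie in one of its components and have the same weight and degree. Theorem \ref{t:abstract} gives $(T,0)\sim(T',z)$, and we project to $B^R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:monodromy}]
By Corollary \ref{c:lower}, it remains to connect two vertices $T,T'$ whose charges agree modulo $d_R$. Choose a walk from $T$ to $T'$ in $B^R$, with winding vector $z$. Lemma \ref{l:charge}(c) shows that $d_R$ divides $|z|$. The coordinate sums of the vectors in $L_R$ are exactly the multiples of $d_R$. So, by Proposition \ref{p:loops}, we may add a closed walk to arrange $|z|=0$. Corollary \ref{c:lift} now proves Theorem \ref{t:main}.

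For Theorem \ref{t:monodromy}, one inclusion follows from Proposition \ref{p:loops} and \eqref{e:wind}. The other follows from Proposition \ref{p:loops} and Corollary \ref{c:lift} with $T=T'$.
\end{proof}

\subsection{Sharpness}
We now show that the bound $n\ge5$, the number four in Corollary \ref{c:four}, and the bound on the differences between entries of $\mu$ are each best possible.

\begin{example}[Failure for $n=4$]
Let $R=((2^2),(2^2))$ and $\mu=(2^4)$, so $d_R=2$. Write a tableau as top row/bottom row. Let $X$ consist of the six elements in the first column below. All of them have insertion shape $(4,2,2)$.
\[
\begin{array}{c|c|c}
T&\pr(T)&\text{insertion shape of }\pr(T)\\\hline
11/44\otimes22/33&11/22\otimes33/44&(4,4)\\
22/44\otimes11/33&11/33\otimes22/44&(4,4)\\
12/44\otimes12/33&11/23\otimes23/44&(4,4)\\
22/34\otimes11/34&13/34\otimes12/24&(3,3,1,1)\\
12/34\otimes12/34&13/24\otimes13/24&(3,3,1,1)\\
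22/33\otimes11/44&33/44\otimes11/22&(2,2,2,2)
\end{array}
\]
The square of $s_{(2,2)}$ is multiplicity-free, so a $0$-sheet is determined by its shape. The weight $\mu$ has multiplicities $6,3,2,1$ in the shapes $(4,2,2)$, $(4,4)$, $(3,3,1,1)$, $(2,2,2,2)$. Hence $X$ and $\pr(X)$ are both closed under edges of type $0$. One checks that $\pr^2(X)=X$, so $X$ is closed under edges of every type and is a component. Its vertices have charge $2$. The vertex $11/22\otimes33/44$ has charge $0$ and is not in $X$.
\end{example}

\begin{example}[Failure for $3$-letter moves, and for $n=3$]
Let $R$ consist of $n^2$ single boxes, and let $\mu=(n^n)$. Here $d_R=n^2$, and charge is the major index. Let $w_i$ be the word $i,i-1,\dots,1,n,\dots,i+1$. Consider the $n!$ concatenations of $w_1,\dots,w_n$ in any order. They are permuted by promotion.

In each of them, the subword on $\{1,2,3\}$ is a concatenation of $132$, $213$ and copies of $321$. The copies of $321$ do not affect the operators of colors $1$ and $2$. The words $132213$ and $213132$ have insertion shapes $(4,1,1)$ and $(3,3)$, and the weight $(2,2,2)$ has multiplicity one in both shapes. So none of these $n!$ vertices admits a nontrivial $3$-letter move.

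For $n\ge4$ this gives more than $d_R$ classes under $3$-letter moves, since $n!>n^2$. For $n=3$ every edge is a $3$-letter move, so $132213321$ is an isolated vertex of $\cT(R,\mu)$. Its charge is $21$, which is congruent modulo $9$ to the charge $3$ of $222111333$.
\end{example}

\begin{example}[Failure for unbalanced weights]
For any $n$, let $R=((2),(1))$ and $\mu=(2,1,0,\dots,0)$. Then $d_R=1$, and the vertices are $11\otimes2$ and $12\otimes1$. There are no edges, because a permutation of $\mu$ has multiplicity at most one in every $B_\lambda$.

More generally, let $\gamma\in\ZZ^n$ have at least two positive entries and at least two negative entries. Let $p$ and $-p'$ be the sums of its positive and of its negative entries. Take $R$ to consist of $p$ single boxes and $p'$ columns of height $n-1$, and let $\mu=\gamma+(p',\dots,p')$. Record each column by its missing letter. A vertex is then a pair of words, whose contents are forced to be the positive and negative parts of $\gamma$.

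By \eqref{e:wind} and Lemma \ref{l:charge}(b), the two block charges are constant on components modulo $p$ and $p'$ respectively. They are the sum of the descent positions of the first word and the sum of the ascent positions of the second. A word with at least two distinct letters can be rearranged to have no descent, or a single descent in any position, and likewise for ascents. So there are at least $pp'>\gcd(p,p')=d_R$ components.
\end{example}

Thus, if the conclusion of Theorem \ref{t:main} holds at a given $\mathfrak{sl}_n$-weight for every $R$, that weight must become balanced when one largest and one smallest entry are deleted. We do not determine which unbalanced weights of this kind have the property. Nor do we count the components in general for $n=3,4$.

\section{Characters of connected components}\label{s:characters}

For balanced $\mu$, every $0$-sheet meets exactly one component of $\cT(R,\mu)$. Define the \emph{character} of a component to be the sum of the Schur polynomials $s_\lambda(x_1,\dots,x_n)$ of the $0$-sheets that meet it. For $\mu=(1^n)$ this agrees with the sum of fundamental quasisymmetric functions used in \cite[Section 5]{MPW}, since the standard elements of a sheet of shape $\lambda$ contribute $s_\lambda$ to that sum.

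Let $\chi$ be a faithful character of the cyclic group $C_d$, and let $\ell_d^{(i)}$ be the Frobenius characteristic of $\Ind_{C_d}^{S_d}\chi^i$. By Schur-Weyl duality, the $\chi^i$-isotypic component of $U^{\otimes d}$ has character $\ell_d^{(i)}[\operatorname{char}U]$ for any polynomial representation $U$.

\begin{thm}\label{t:characters}
Assume the hypotheses of Theorem \ref{t:main}, and put $d=d_R$. Let $Q_1,\dots,Q_p$ be the distinct rectangles in $R$, with multiplicities $m_1,\dots,m_p$. The component of $\cT(R,\mu)$ on which charge is $i$ modulo $d$ has character
\[
\ell_d^{(i)}\Big[s_{Q_1}^{m_1/d}\cdots s_{Q_p}^{m_p/d}\Big](x_1,\dots,x_n).
\]
In particular, \cite[Conjecture 5.2]{MPW} holds.
\end{thm}

\begin{proof}
By Theorem \ref{t:main}, the character is the sum of $x^{\wt(T)}$ over all $T\in B^R$ with $\charge(T)\equiv i\pmod d$. We evaluate this sum by the method of \cite[Section 4.2]{FK}.

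Let $U=\bigotimes_jV_{Q_j}^{\otimes m_j/d}$, and let $\zeta$ be a primitive $d$th root of unity. In $U^{\otimes d}$, give the $b$th factor of the $a$th copy of $U$ the parameter $b\zeta^a$. These $k$ numbers are distinct. Let $g$ be the rotation that moves copy $a+1$ to copy $a$. It commutes with $GL_n(\CC)$, fixes $v$, and satisfies
\[
g\,(X\otimes t^h)\,g^{-1}=\zeta^h\,(X\otimes t^h).
\]
So $g$ preserves the fusion filtration and acts on $\mathcal F_h/\mathcal F_{h-1}$ by $\zeta^h$. Its $\zeta^i$-eigenspace is therefore isomorphic to $\bigoplus_{h\equiv i}\mathcal F_h/\mathcal F_{h-1}$. By Theorem \ref{t:fusion}, the character of this eigenspace is our sum, and it also equals $\ell_d^{(i)}[\operatorname{char}U]$.

For the last assertion take $n=N$, the cases $N\le2$ being immediate. A symmetric function of degree $N$ is determined by its restriction to $N$ variables.
\end{proof}

\begin{thebibliography}{99}

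\bibitem{AK} T.~Akasaka and M.~Kashiwara. Finite-dimensional representations of quantum affine algebras. \emph{Publ. Res. Inst. Math. Sci.}, 33:839--867, 1997.

\bibitem{AE} T.~Akhmejanov and B.~Elek. Promotion and cyclic sieving on rectangular $\delta$-semistandard tableaux. arXiv:2010.13930.

\bibitem{ArK} E.~Ardonne and R.~Kedem. Fusion products of Kirillov-Reshetikhin modules and fermionic multiplicity formulas. \emph{J. Algebra}, 308:270--294, 2007.

\bibitem{Assaf} S.~Assaf. A combinatorial realization of Schur-Weyl duality via crystal graphs and dual equivalence graphs. \emph{DMTCS Proceedings} AJ (FPSAC 2008). arXiv:0804.1587.

\bibitem{BB} M.~Bestvina and N.~Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.}, 129:445--470, 1997.

\bibitem{BS} D.~Bump and A.~Schilling. \emph{Crystal Bases: Representations and Combinatorics}. World Scientific, 2017.

\bibitem{CLP} M.~Chmutov, J.~B.~Lewis, and P.~Pylyavskyy. Monodromy in Kazhdan-Lusztig cells in affine type A. \emph{Math. Ann.}, 386:1891--1949, 2023.

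\bibitem{DFK} P.~Di~Francesco and R.~Kedem. Proof of the combinatorial Kirillov-Reshetikhin conjecture. \emph{Int. Math. Res. Not.}, 2008.

\bibitem{FL} B.~Feigin and S.~Loktev. On generalized Kostka polynomials and the quantum Verlinde rule. \emph{Amer. Math. Soc. Transl. Ser. 2}, 194:61--79, 1999.

\bibitem{FK} B.~Fontaine and J.~Kamnitzer. Cyclic sieving, rotation, and geometric representation theory. \emph{Selecta Math.}, 20:609--625, 2014.

\bibitem{Gansner} E.~R.~Gansner. On the equality of two plane partition correspondences. \emph{Discrete Math.}, 30:121--132, 1980.

\bibitem{GL} J.~Greenstein and P.~Lamprou. Path model for quantum loop modules of fundamental type. arXiv:math/0307049.

\bibitem{Iijima} K.~Iijima. A $q$-multinomial expansion of LLT coefficients and plethysm multiplicities. \emph{European J. Combin.}, 34:968--986, 2013.

\bibitem{KB} A.~N.~Kirillov and A.~D.~Berenstein. Groups generated by involutions, Gelfand-Tsetlin patterns, and combinatorics of Young tableaux. \emph{St. Petersburg Math. J.}, 7:77--127, 1996.

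\bibitem{KSS} A.~N.~Kirillov, A.~Schilling, and M.~Shimozono. A bijection between Littlewood-Richardson tableaux and rigged configurations. \emph{Selecta Math.}, 8:67--135, 2002.

\bibitem{LLT} A.~Lascoux, B.~Leclerc, and J.-Y.~Thibon. Green polynomials and Hall-Littlewood functions at roots of unity. \emph{European J. Combin.}, 15:173--180, 1994.

\bibitem{MPW} J.~McDonough, P.~Pylyavskyy, and S.~Wang. Kirillov-Reshetikhin dual equivalence graphs. arXiv:2510.24490, 2025.

\bibitem{NS} S.~Naito and D.~Sagaki. Crystal structure of the set of Lakshmibai-Seshadri paths of a level-zero shape for an affine Lie algebra. arXiv:math/0510017.

\bibitem{Naoi} K.~Naoi. Fusion products of Kirillov-Reshetikhin modules and the $X=M$ conjecture. \emph{Adv. Math.}, 231:1546--1571, 2012.

\bibitem{Shimozono} M.~Shimozono. Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties. \emph{J. Algebraic Combin.}, 15:151--187, 2002.

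\bibitem{TS} D.~Takahashi and J.~Satsuma. A soliton cellular automaton. \emph{J. Phys. Soc. Japan}, 59:3514--3519, 1990.

\bibitem{Westbury} B.~W.~Westbury. Invariant tensors and the cyclic sieving phenomenon. arXiv:0912.1512.

\end{thebibliography}
\end{document}
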